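# A short proof of Stein's theorem on Bruck loops of 2-power exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stein proved that every non-passive finite simple group is $\mathrm{PSL}_2(q)$, with $q=9$ or $q\ge5$ a Fermat prime. We give a short proof of his full theorem. It uses the classification of finite simple groups and standard facts about them, but no earlier theorem on loops and no new machine computation.

## 1. Introduction

All groups are finite. A *loop folder* $(G,H,K)$ consists of a group $G$, a subgroup $H$, and a set $K\ni1$ that is a right transversal to every conjugate of $H$. It defines a loop on $K$ by $H(k\circ l)=Hkl$. It is a *BX2P-folder* if

- $klk\in K$ and $(k\circ l)^{-1}=k^{-1}\circ l^{-1}$ for all $k,l\in K$;
- $H$ normalizes $K$, and the elements of $K$ have 2-power order.

Let $\mathcal F$ be the set of prime powers $q\ge5$ for which $q-1$ is a power of 2. It consists of 9 and the Fermat primes $q\ge5$.

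**Theorem 1** (Stein [S]). *Let $(G,H,K)$ be a BX2P-folder and $\overline G=G/O_2(G)$. Suppose that $F^*(\overline G)$ is nonabelian simple and $\overline G\ne\overline H$. Then for some $q\in\mathcal F$:*

1. *$\overline G\cong \mathrm{PGL}_2(q)$, or $q=9$ and $\overline G\cong\mathrm{P\Gamma L}_2(9)$;*
2. *$|\overline G:\overline H|=q+1$;*
3. *$\overline K$ consists of $1$ and all involutions in $\mathrm{PGL}_2(q)\setminus\mathrm{PSL}_2(q)$.*

The simple groups $F^*(\overline G)$ that occur here are called *non-passive*. Examples with $q=5$ are due to Nagy [N] and Baumeister–Stein [BS1].

**Previous work.** Stein's is the only proof that I know. It rests on three substantial results:

- the classification of minimal nonsolvable loops by Aschbacher [A] and Aschbacher–Kinyon–Phillips [AKP];
- the reduction theorem of Baumeister–Stroth–Stein [BSS];
- the analysis of commuting graphs of simple groups by Baumeister–Stein [BS2].

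It then treats the simple groups in turn, using maximal subgroups of groups of Lie type, structure constants, and calculations in GAP and MAGMA.

**What is new.** The present proof needs none of these three results. Its main new step is a short inductive proof that a certain normal set of involutions meets $O_2$ in a set of 2-power size (Lemma 4). In [BS3] this fact is deduced from the finished classification. Having it at the outset lets a simple count modulo $p$ place Sylow $p$-subgroups in $H$. The groups of Lie type in odd characteristic then take two paragraphs, and the sporadic groups one small table. Characteristic 2 is handled through a prime divisor of $q+1$.

Several tools are borrowed, and are proved again here. The set $\Lambda$, Lemma 3(a),(b) and the count (P2) come from [A] and [AKP, §§3, 5]. Arguments of this kind are credited to Heiss in [BSS]. Passing from one prime to another through normalizers is the basic method of [S], which also uses the observation $(*)$ of Section 6.

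**Notation.** We write $L_m(q)=\mathrm{PSL}_m(q)$. The permutation group induced by $M$ on $\Delta$ is $M^\Delta$, and $O(M)$ is the largest normal subgroup of odd order. We use the Baer–Suzuki theorem in this form: an involution of $U$ outside $O_2(U)$ inverts an element of odd prime order.

## 2. Systems of involutions

A *system* $(\Gamma,\Omega,\Lambda)$ consists of a group $\Gamma$ acting on a nonempty set $\Omega$, not necessarily faithfully, and a conjugation-invariant set $\Lambda\subseteq\Gamma$ of elements with $\lambda^2=1$. We require that

- for all $x,y\in\Omega$, exactly one element $\lambda_{xy}\in\Lambda$ maps $x$ to $y$;
- $\lambda_{xx}\in O_2(\Gamma)$ for all $x$.

By uniqueness, an element fixing $x$ and $y$ centralizes $\lambda_{xy}$. The triple $(M,\Delta,\Lambda\cap M)$ is again a system in each of the following cases:

- $M=\langle\Lambda\rangle$ and $\Delta=\Omega$;
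- $M\ge\Gamma_x$ and $\Delta=x^M$;
- $M=N_\Gamma(L)$ and $\Delta=\mathrm{Fix}(L)$, where $L\le\Gamma_x$.

We prove the following statement, which is suited to induction. It is a form of the structure theorem obtained in [BSS], [S] and [BS3] together.

**Theorem 2.** *Let $(\Gamma,\Omega,\Lambda)$ be a system. The set $\Pi$ of $O_2(\Gamma)$-orbits can be identified with a product of projective lines $\prod_{i=1}^k\mathbb P^1(q_i)$, with $k\ge0$ and $q_i\in\mathcal F$, in such a way that*
$$Y:=\prod L_2(q_i)\ \le\ \langle\Lambda\rangle^\Pi\ \le\ \prod\mathrm{PGL}_2(q_i)$$
*and each element of $\Lambda$ acts on each line trivially or without fixed points.*

In this situation $Y$ is the derived group of $\langle\Lambda\rangle^\Pi$, so it is normal in $\Gamma^\Pi$. A point stabilizer in $Y$ fixes only one point, so $Y$ has trivial centralizer in $\mathrm{Sym}(\Pi)$. Hence $Y=F^*(\Gamma^\Pi)$, and $\Gamma$ preserves the product decomposition, possibly permuting the factors.

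For $q\in\mathcal F$, the fixed-point-free involutions of $\mathrm{PGL}_2(q)$ are those outside $L_2(q)$. They form one class, and their centralizers have order $2(q+1)\equiv4\pmod 8$.

**Lemma 3.** *Let $(\Gamma,\Omega,\Lambda)$ be a system and $x\in\Omega$.*

*(a) If $U\le\Gamma$ has an orbit of 2-power length, then $\Lambda\cap U\subseteq O_2(U)$.*

*(b) If $\Gamma_x\le M_1<M_2\le\Gamma$, then $|M_2:M_1|$ is even.*

*(c) If $\Gamma_x\le M$ and $g\in\Gamma$, then $M\cap M^g$ is transitive on $x^M$.*

*Proof.* (a) Otherwise some $\lambda\in\Lambda\cap U$ inverts an element $u\in U$ of odd prime order. This $u$ fixes a point $y$, and hence also $y^\lambda$. So it centralizes $\lambda$, a contradiction.

(b) Passing to a subsystem, we may assume $M_2=\Gamma$. Each translate $B$ of the block $x^{M_1}$ is fixed by exactly $|B|$ elements of $\Lambda$. So on average an element of $\Lambda$ fixes one translate. Suppose the number of translates is odd. Then every element of $\Lambda$ fixes at least one, and $\lambda_{xx}\in O_2(\Gamma)$ fixes them all. Hence there is only one translate, contrary to $M_1<M_2$.

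(c) Put $\Delta=x^M$, and take $y,z\in\Delta$ and $w\in\Delta^g$. Then $\lambda_{yw}\lambda_{wz}$ stabilizes $\Delta$ and $\Delta^g$ and maps $y$ to $z$. ∎

**Theorem 2 implies Theorem 1.** Let $\rho$ be the action of $G$ on the set $\Omega$ of right cosets of $H$. Define $\iota:Hk\mapsto Hk^{-1}$ for $k\in K$. The folder axioms show that $\iota$ centralizes $\rho(H)$ and inverts each $\rho(k)$. Put $\Gamma=\rho(G)\langle\iota\rangle$ and $\Lambda=\iota\rho(K)$.

The set $\Lambda$ is sharply transitive and its elements square to 1. It is invariant under $\iota$ and $\rho(H)$, and also under $\rho(K)$ because $(\iota\rho(l))^{\rho(k)}=\iota\rho(klk)$. The elements $\lambda_{xx}$ are the conjugates $\iota\rho(k^2)$ of $\iota$. Their products with $\iota$ have 2-power order, so $\iota\in O_2(\Gamma)$ by Baer–Suzuki. Thus $(\Gamma,\Omega,\Lambda)$ is a system.

Suppose $|\Pi|=1$. Then $\rho(\langle K\rangle)$ is a 2-group by Lemma 3(a). Each $c\in\ker\rho$ centralizes $K$, since $Hk^c=Hk$. So the normal subgroup $\langle K\rangle$ is nilpotent and has trivial image in $\overline G$. This gives $\overline G=\overline H$, contrary to hypothesis.

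Hence $|\Pi|>1$. Since $\iota$ and $O_2(G)$ act trivially on $\Pi$, the group $\Gamma^\Pi$ is a nonsolvable quotient of $\overline G$. Outer automorphism groups of simple groups are solvable, so $\Gamma^\Pi=\overline G$. Therefore $Y$ is simple, $\Pi=\mathbb P^1(q)$, and the point stabilizer $\overline H$ has index $q+1$. The normal set $\overline K=\Lambda^\Pi$ consists of 1 and the class of fixed-point-free involutions. Finally $\mathrm{PGL}_2(q)\le\overline G\le\mathrm{P\Gamma L}_2(q)$, which gives (1). ∎

## 3. The key lemma

We prove Theorem 2 by induction on $|\Gamma|$. Put $N=O_2(\Gamma)$.

If $E=\langle\Lambda\rangle<\Gamma$, the theorem holds for $E$. Since $[N,E]\le O_2(E)$, the group induced by $N$ on the $O_2(E)$-orbits centralizes $Y$, and so is trivial. Then $N$ and $O_2(E)$ have the same orbits, and we are done. So assume $\Gamma=\langle\Lambda\rangle$.

**Lemma 4.** *Let $J$ be the stabilizer of an $N$-orbit $B$. Then $\Lambda\cap J=\Lambda\cap N$, and this set has 2-power size $|B|$. No proper overgroup of $J$ contains $J$ with 2-power index.*

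*Proof.* Fix $x\in\Omega$. We begin by defining $J$ differently: choose $J\ge\Gamma_x$ maximal such that $|J:\Gamma_x|$ is a power of 2, and put $B=x^J$. Then $J$ contains every 2-subgroup that it normalizes. By Lemma 3(a), $Q=\langle\Lambda\cap J\rangle$ is a normal 2-subgroup of $J$. It is transitive on $B$, and $|\Lambda\cap J|=|B|$.

It suffices to show that $Q\trianglelefteq\Gamma$. For then $Q\le N\le J$, so $B$ is an $N$-orbit with stabilizer $J$, and all the claims follow.

Suppose that $M=N_\Gamma(Q)<\Gamma$. By Lemma 3(b), $|\Gamma:M|$ is even. So a Sylow 2-subgroup $T$ of $M$ fixes a second coset $Mg\ne M$. Then $T$ is also a Sylow 2-subgroup of $M^g$, and
$$Q^g\le T\le U:=M\cap M^g,\qquad Q^g\trianglelefteq U.$$
By induction, the set $\Sigma$ of $O_2(M)$-orbits on $x^M$ is a product of lines as in Theorem 2. We have $B\in\Sigma$, because $Q\le O_2(M)\le J$. By Lemma 3(c), $U$ is transitive on $\Sigma$.

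The group $Q^g$ is generated by elements of $\Lambda\cap M$, so it acts on each line. Suppose it induces a group $R_i\ne1$ on the $i$th line. Then $R_i$ is a 2-group generated by fixed-point-free involutions. It is normalized by the Sylow 2-subgroup of $\mathrm{PGL}_2(q_i)$ induced by $T\cap\langle\Lambda\cap M\rangle$. That subgroup has order at least 8, so it centralizes no fixed-point-free involution. Hence $|R_i|>2$.

Since $q_i+1\equiv2\pmod4$, the group $R_i$ has an orbit $B_i$ of length 2. This orbit is unique: otherwise the generators of $R_i$ would agree on four points and so be equal.

Consider the points of $\Sigma$ whose $i$th coordinate lies in $B_i$ whenever $R_i\neq1$. They form a nonempty set, which is $U$-invariant because $U$ normalizes $Q^g$. As $U$ is transitive, every $R_i$ must be trivial. Thus $Q^g$ fixes $B$, and $Q^g\le\langle\Lambda\cap J\rangle=Q$. So $g\in M$, a contradiction. ∎

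From now on let $X=\Gamma^\Pi$ and $n=|\Pi|$. We may assume $n>1$. Fix $a\in\Pi$ and reuse the letter $H$ for $X_a$. Let $D$ be the image of $\Lambda\setminus N$ in $X$. It is a normal set generating $X$. Fixed points now refer to $\Pi$.

**Lemma 5.**

**(P1)** *The elements of $D$ are fixed-point-free involutions, and any two points are interchanged by one of them. In particular $n\le|D|+1$. No element of $D$ inverts a nontrivial element of odd order that has a fixed point.*

**(P2)** *If an odd prime $p$ divides $n$, some element of $D$ centralizes a Sylow $p$-subgroup of $X$.*

**(P3)** *If $H\le M_1<M_2\le X$, then $|M_2:M_1|$ is even and $|M_2:H|$ is not a power of 2.*

**(P4)** *Let $1\ne L\le H$ be a $p$-group, with $p$ odd. Any two fixed points of $L$ are interchanged by an element of $C_D(L)$, and $O(N_X(L))\le H$.*

**(P5)** *Suppose that $H\le M<X$, or that $M=N_X(L)$ with $L$ as in (P4). Then $|a^M|=2^c\prod(q_i+1)$, where $q_i\in\mathcal F$ and each $L_2(q_i)$ is a composition factor of $M$. In the second case $a^M=\mathrm{Fix}(L)$.*

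*Proof.* (P3) and the first part of (P1) follow from Lemmas 3(b) and 4. Suppose $d\in D$ inverts an element $y\ne1$ of odd order fixing $b$. Then $\{b,b^d\}$ is an orbit of $\langle y,d\rangle$. Lemma 3(a), applied to the preimage of this group, gives $d\in O_2(\langle y,d\rangle)=1$, which is absurd.

For (P2), note that $p$ divides $|\Lambda|=|\Omega|$ but not $|\Lambda\cap N|$. So a Sylow $p$-subgroup of $\Gamma$, acting by conjugation, fixes an element of $\Lambda\setminus N$.

For (P4), let $\hat L$ be a Sylow $p$-subgroup of the preimage of $L$, and put $\hat M=N_\Gamma(\hat L)$. By the Frattini argument, $\hat M$ maps onto $N_X(L)$. The $N$-orbits have 2-power length, so $\mathrm{Fix}_\Omega(\hat L)$ maps onto $\mathrm{Fix}(L)$. The subsystem on $\mathrm{Fix}_\Omega(\hat L)$ supplies the required elements of $C_D(L)$. The orbit of $a$ under $O(N_X(L))$ has odd length, so it has length 1 by Lemma 3(b) for this subsystem.

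If $x,y\in\mathrm{Fix}_\Omega(\hat L)$ lie in the same $N$-orbit, then $\lambda_{xy}\in N\cap\hat M\le O_2(\hat M)$ by Lemma 4. So the $O_2(\hat M)$-orbits correspond to blocks of 2-power size in $\mathrm{Fix}(L)$. Also $\hat M<\Gamma$, since $L$ is not normal in $X$. Induction now gives the second case of (P5). The first case follows by induction applied to the preimage of $M$. ∎

## 4. Reduction to almost simple groups

**Lemma 6.** *If $1\ne A\trianglelefteq X$, then $A\cap H$ is not a 2-group.*

*Proof.* Suppose $R=A\cap H$ is a 2-group. By (P3), $|A:R|=|AH:H|$ is even, so $N_A(R)>R$. By (P3) again, $|N_A(R):R|=|N_A(R)H:H|$ is not a power of 2. Choose $y\in N_A(R)$ of odd prime order, and $d\in D$ interchanging $a$ and $a^y$.

Then $yd\in H$, so $d$ normalizes $R$ and $yy^d=(yd)^2\in R$. Thus $d$ normalizes $R\langle y\rangle$ and stabilizes its orbit $a^{\langle y\rangle}$. This orbit has odd length, so $d$ has a fixed point, contrary to (P1). ∎

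**Case 1: every minimal normal subgroup of $X$ is intransitive.** Let $A$ be one of them, and put $\Delta=a^A$. Apply induction to the preimage of $AH$. By Lemma 4, the $O_2$-orbits of this subsystem are the points of $\Delta$. So $\Delta$ is a product of lines, and the corresponding group $Y$ is $F^*((AH)^\Delta)$.

The transitive normal subgroup $A^\Delta$ is a direct product of simple groups. It therefore lies in $Y$, and by transitivity equals $Y$. So the simple factors of $A$ are isomorphic to $L_2(q)$ for one $q\in\mathcal F$, and $|\Delta|$ is a power of $q+1$.

Let $p$ be the prime dividing $q$. Every element of order $p$ in $A$ has a fixed point, so no $d\in D$ inverts it. If $d$ moved a simple factor, it would invert $y^{-1}y^d$ for $y$ of order $p$ in that factor. Since $X=\langle D\rangle$, it follows that $A$ is simple, and $A\cap H$ is a Borel subgroup. The involutions $z\mapsto-z$ and, for $q=9$, $z\mapsto z^3$ invert nontrivial translations. So each $d\in D$ induces on $A$ either 1 or an involution in $\mathrm{PGL}_2(q)\setminus L_2(q)$.

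Let $A_1,\dots,A_k$ be all the minimal normal subgroups. Their product has trivial centralizer, so $\prod A_i\le X\le\prod\mathrm{PGL}_2(q_i)$. The normalizer of $\prod(A_i\cap H)$ contains $H$ with 2-power index, and so equals $H$ by (P3). Thus $\Pi=\prod\mathbb P^1(q_i)$, and Theorem 2 holds.

**Case 2: some minimal normal subgroup $A$ is transitive.** By Lemma 6, $A$ is not regular. So it is a product $S_1\times\dots\times S_k$ of nonabelian simple groups. Take $y=y_1\cdots y_k\in A\cap H$ of odd prime order, with $y_i\in S_i$ and, say, $y_1\ne1$. Then
$$y_1\in O(Z(C_A(y)))\le O(N_X(\langle y\rangle))\le H$$
by (P4).

Suppose that some $d\in D$ moves $S_1$. As $A$ is transitive, $y_1^{du}\in H$ for some $u\in A$, and we may take $u\in S_1^d$. Then $(y_1^{-1}y_1^d)^u\in H$. But $d$ inverts $y_1^{-1}y_1^d$, contrary to (P1). Hence $A$ is simple. Its centralizer is semiregular, and so is trivial by Lemma 6.

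Since $X=\langle D\rangle$, the next proposition completes the proof of Theorem 2.

**Proposition 7.** *Suppose $X$ is almost simple with transitive socle $S$. Then $S\cong L_2(q)$ with $q\in\mathcal F$, $\Pi=\mathbb P^1(q)$, and $D\subseteq\mathrm{PGL}_2(q)$.*

Call an odd prime divisor $p$ of $|S|$ *good* if $p\nmid n$. Then (P1) and (P2) give:

**(G1)** If $p$ is good, every $p$-subgroup has a fixed point, and no element of $D$ inverts an element of order $p$.

**(G2)** If $p$ divides $|S:C_S(t)|$ for every involution $t\in X$, then $p$ is good.

For $S$ of Lie type in characteristic $p$, we use the Borel–Tits theorem [GLS, 3.1.3, 3.1.4]. Every $p$-local subgroup of $S$ lies in a proper parabolic subgroup. For a proper parabolic subgroup $P$, the centralizer of $O_p(P)$ in $\mathrm{Aut}(S)$ is a $p$-group.

## 5. Odd characteristic, sporadic and alternating groups

**Lie type in odd characteristic $p$.** This case includes $A_5$ and $A_6$. We treat ${}^2G_2(3)'$ later, as $L_2(8)$.

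By Borel–Tits and (G2), $p$ is good, so $H$ contains a Sylow $p$-subgroup $U$ of $S$. Let $P\ge U$ be a proper parabolic subgroup. No involution centralizes $O_p(P)$, so by (P4) its only fixed point is $a$. Hence $P\le H$. In rank at least 2 these parabolic subgroups generate $S$, which is impossible. So $S$ has rank 1, $H\cap S=N_S(U)$, and each element of order $p$ in $S$ fixes exactly one point.

The elements of $D$ have no fixed points, so they centralize no such element. This excludes $U_3(q)$ and ${}^2G_2(q)$, where every involutory automorphism centralizes a subgroup $\mathrm{SL}_2(q)$ or $L_2(q)$ [GLS, 4.5.1]. Thus $S=L_2(q)$ and $\Pi=\mathbb P^1(q)$. Involutions outside $\mathrm{PGL}_2(q)$ are conjugate to field automorphisms and fix points, so $D\subseteq\mathrm{PGL}_2(q)$. An element of $D$ interchanging $0$ and $\infty$ inverts every map $z\mapsto\mu z$. By (P1), $q-1$ is a power of 2. This is the conclusion of Proposition 7.

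It remains to exclude all other simple groups.

**Sporadic groups.** Choose two primes as follows.

| Group | Primes |
|---|---|
| $S=J_1$ | 7, 19 |
| $S=J_4$ | 37, 43 |
| $S=HS$ | 5, 11 |
| $S=He$ | 7, 17 |
| $S=J_2$, $S=McL$, or $X=Fi_{22}$ | 3, 5 |
| all other cases, including $X=Fi_{22}.2$ | 3 and the largest prime divisor of the order of $S$ |

The orders of involution centralizers in [ATLAS] show that both primes satisfy (G2). The lists in [W] show that every maximal subgroup of $X$ not containing $S$ has index divisible by one of the two primes. (For the Monster, only subgroups of order divisible by 71 matter, and [W] covers these.) But $H$ lies in such a maximal subgroup, a contradiction.

**Alternating groups $A_m$, $m\ge7$.** An involution of $S_m$ inverts a 3-cycle if it fixes a letter, and a product of two 3-cycles otherwise. So 3 is not good, and by (P2) some $d\in D$ centralizes a Sylow 3-subgroup. Such an involution moves only letters fixed by that subgroup. Hence $m\equiv2\pmod3$, $D$ contains the transpositions, and $X=S_m$. By (P1), no 3-cycle has a fixed point on $\Pi$.

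Let $p$ be the least odd prime dividing $|H|$; it exists by Lemma 6. The cycles of an element $x\in H$ of order $p$ generate a normal $p$-subgroup of $N_X(\langle x\rangle)$. By (P4), $H$ contains a $p$-cycle $c$, so $p\ge5$. Also $C_X(c)$ is transitive on $\mathrm{Fix}(c)$, so $p-1=|N_X(\langle c\rangle):C_X(c)|$ divides $|H|$. By minimality, $p-1$ is a power of 2. Hence $p\equiv2\pmod3$, and 3 divides $m-p$.

If $m>p$, a 3-cycle acts on $\mathrm{Fix}(c)$ without fixed points, so 3 divides $|\mathrm{Fix}(c)|$. By (P5), $A_{m-p}\cong L_2(q)$ with $q\in\mathcal F$ and $3\mid q+1$. This forces $m-p=5$, which is not divisible by 3.

So $m=p\ge17$. Then $H$ is a $\{2,p\}$-group, hence a solvable transitive group of degree $p$. Thus $|H|\le p(p-1)$ and $n\ge(p-2)!$. The number $I_m$ of solutions of $t^2=1$ in $S_m$ satisfies
$$I_9=2620,\qquad I_{10}=9496,\qquad I_m=I_{m-1}+(m-1)I_{m-2}.$$
By induction $I_m<(m-2)!$ for $m\ge9$. This contradicts $n\le|D|+1$.

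## 6. Characteristic 2

Let $S$ be of Lie type with field parameter $q$, a power of 2. We omit $L_2(4)$, $L_3(2)$, $L_4(2)$, $U_4(2)$, $\mathrm{Sp}_4(2)'$ and $G_2(2)'$, which are isomorphic to groups already treated. For the Tits group, parabolic subgroups and inner involutions refer to its automorphism group ${}^2F_4(2)$. We write $L_m^+=L_m$, $L_m^-=U_m$, and similarly for $E_6$.

### 6.1 Standard facts

An involution $t\in\mathrm{Aut}(S)$ is inner, a graph automorphism, or of *field type*, meaning a field or graph-field automorphism. The following facts are in [GLS, 4.9.1, 4.9.2] and [AS, §§8, 19].

- Suppose $t$ has field type. Usually $q=q_0^2$ and, up to diagonal automorphisms, $C_S(t)$ is a possibly twisted group over $\mathbb F_{q_0}$ with the same Dynkin diagram. Otherwise $q$ is not a square, and $C_S(t)$ is ${}^2B_2(q)$ in $\mathrm{Sp}_4(q)$ or ${}^2F_4(q)$ in $F_4(q)$. All involutions in $St$ are conjugate under inner-diagonal automorphisms.
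- Suppose $t$ is a graph automorphism. Then $C_S(t)$ lies in a proper parabolic subgroup, or is $\mathrm{Sp}_{2\lfloor m/2\rfloor}(q)$ in $L_m^\pm(q)$, $\mathrm{Sp}_{2m-2}(q)$ in $\Omega^\pm_{2m}(q)$, or $F_4(q)$ in $E_6^\pm(q)$. For odd $m$, all graph involutions of $L_m^\pm(q)$ are conjugate in $\mathrm{Aut}(S)$.

If an involution $z\in C_S(t)$ inverts $y\in C_S(t)$, then so does $tz$. This gives the following, for an outer involution $t$ and an odd prime $s$.

$(*)$ *If all involutions in $St$ are conjugate in $\mathrm{Aut}(S)$, and $C_S(t)$ has a dihedral subgroup of order $2s$, then $t$ inverts an element of order $s$ in $S$.*

Let $x\in S$ have odd prime order. The nonabelian composition factors of $C_S(x)$ are of Lie type over extensions of $\mathbb F_q$, and are simply laced if $S$ is [GLS, 4.2.2]. Call $x$ *tame* if none of them is $L_2(q')$ with $q'\in\mathcal F$. Only $L_2(4)\cong L_2(5)$ and $\mathrm{Sp}_4(2)'\cong L_2(9)$ can violate this, so $x$ is always tame when $q\ge8$.

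If a tame element $x$ has a fixed point, then $|\mathrm{Fix}(x)|$ is a power of 2 by (P5). Since $n\equiv|\mathrm{Fix}(x)|$ modulo the order of $x$, we obtain:

**(T)** *If a tame element $x$ has a fixed point, then its order is good, and every element of odd prime order in $N_S(\langle x\rangle)$ has a fixed point.*

### 6.2 Inner and graph involutions

**Lemma 8.** *Let $t$ be an inner or graph involution. If $S={}^2B_2(q)$, then $t$ inverts an element of order 5. If $S={}^2F_4(q)'$, it inverts an element of order 3 or 5. Otherwise it inverts an element of order $r$ in $S$, for each prime $r\mid q+1$.*

*Proof.* For graph involutions of $L_m^\pm(q)$ with $m$ odd, apply $(*)$ to $\mathrm{SL}_2(q)\le C_S(t)$. We exclude this case from now on.

Let $U$ be a $t$-invariant Sylow 2-subgroup of $S$. Let $P$ range over the groups $O^{2'}(P_0)$, where $P_0$ is minimal among the $t$-invariant parabolic subgroups properly containing $N_S(U)$. These groups generate $S$. If the set $t^S\cap U\langle t\rangle$ lay in every $O_2(P\langle t\rangle)$, it would be normalized by every $P$, and hence by $S$. That is impossible. So, after conjugating, we may assume that $t$ acts nontrivially on some $P/O_2(P)$.

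It suffices to find the inverted element in this quotient. Indeed, a suitable power of some product $tt^g$, with $g\in P$, is then the required element of $S$.

If $t$ is inner, the quotient is $\mathrm{SL}_2(q^j)$ with $j\le3$, $(\mathrm P)\mathrm{SU}_3(q)$, or ${}^2B_2(q)$. Each of these has one class of involutions. In the first two cases, $t$ lies in a subgroup $\mathrm{SL}_2(q)$ and inverts an element of order $q+1$. The third case occurs only for $S={}^2B_2(q)$ or ${}^2F_4(q)'$, and then $t$ lies in a subgroup ${}^2B_2(2)=5{:}4$. For ${}^2F_4(q)'$, note also that $3\mid q+1$.

If $t$ is a graph automorphism, there are three possibilities. It induces an inner automorphism of $\mathrm{SL}_2(q)$, interchanges the factors of $\mathrm{SL}_2(q)\times\mathrm{SL}_2(q)$, or induces a field automorphism of $\mathrm{SL}_2(q^2)$. In each case it inverts an element of order $r$, in the last case by $(*)$. ∎

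This excludes ${}^2B_2(q)$ and ${}^2F_4(q)'$. Their proper parabolic subgroups have index divisible by $q^2+1$ and by $(q^3+1)(q^6+1)$, respectively. By Borel–Tits and (G2), 5 is good in the first case, and both 3 and 5 are good in the second. Lemma 8 now contradicts (G1).

We also exclude $L_3(4)$, using [ATLAS]. Its elements of order 3 form one class. Every involution of $\mathrm{Aut}(S)$ inverts one of them, by $(*)$ in the case of outer involutions. So $H\cap S$ has order prime to 3, and by Lemma 6 it is not a 2-group. Hence either $O_2(H\cap S)=2^4$ or $|H\cap S|\le10$. In the first case $H$ lies in a subgroup of index 21, contrary to (P3). In the second case $n\ge2016$. This contradicts (P1), since $\mathrm{Aut}(S)$ has only $315+280+360+1008=1963$ involutions.

For the remaining groups, fix a prime $r\mid q+1$.

### 6.3 The prime $r$ is good

We distinguish the three families
$$L_m(q)\ (m\ge3),\qquad E_6(q),\qquad \Omega^\varepsilon_{2m}(q)\ \ (m\ge4,\ \varepsilon=(-1)^{m-1}).\tag{†}$$

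**Case A: $S$ is not in (†).** We verify (G2). Unless $S={}^3D_4(q)$, the order polynomial of $S$ vanishes at $q=-1$ with multiplicity equal to the untwisted rank. For a Levi subgroup of a proper parabolic subgroup the multiplicity is smaller, because it has a central split torus. So $q+1$ divides the index of every proper parabolic subgroup. This also holds in ${}^3D_4(q)$, where the maximal parabolic subgroups have indices $(q^j+1)(q^8+q^4+1)$ for $j=1,3$.

The other involution centralizers listed in §6.1 also have index divisible by $q+1$:

- for groups over $\mathbb F_{q_0}$, the index has the factor $(q^2-1)/(q_0^2-1)$;
- for ${}^2B_2(q)$ and ${}^2F_4(q)$, it has the factor $(q^2-1)/(q-1)$;
- for graph involutions of orthogonal groups, its odd part is $q^m-(-1)^m$;
- for ${}^2E_6(q)$, its odd part is $(q^5+1)(q^9+1)/(3,q+1)$;
- for $U_m(q)$, its odd part is $\prod(q^i+1)/(m,q+1)$, the product being over odd $i$ with $3\le i\le m$.

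Hence $r$ is good.

**Case B: $S$ is in (†), and some element of odd prime order in $H\cap S$ is not tame.** Since $S$ is simply laced, the centralizer of this element has a composition factor $L_2(4)$, and $q\le4$. By (P5), every element of odd prime order in $S$ fixes either no points or $2^c3^b$ points. So an element of order 5 in this centralizer has a fixed point, and its number of fixed points is prime to 5. Thus 5 is good. If $q=4$, we are done.

Let $q=2$, so that $r=3$. If $S=L_5(2)$, then 31 is good by (G2). So $H\cap S$ lies in a maximal subgroup $31{:}5$, whose nontrivial elements are all tame [ATLAS]. This contradicts our assumption. Each remaining group has commuting elements $x$ and $y$, of orders 5 and 3, with the following centralizers.

| $S$ | $C_S(x)$ | $C_S(y)$ |
|---|---|---|
| $L_m(2)$, $m\ge6$ | $15\times L_{m-4}(2)$ | $3\times L_{m-2}(2)$ |
| $\Omega^\varepsilon_{2m}(2)$ | $5\times\Omega^{-\varepsilon}_{2m-4}(2)$ | $3\times\Omega^{-\varepsilon}_{2m-2}(2)$ |
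| $E_6(2)$ | $5\times U_4(2)$ | $3\times L_6(2)$ |

In the classical groups, take $\dim[V,x]=4$ and $\dim[V,y]=2$ on the natural module $V$. For $E_6(2)$ see [M]. Both elements are tame, since $m=4$ gives the solvable group $\Omega_4^+(2)$. As $x$ has a fixed point, two applications of (T) show that 3 is good.

**Case C: $S$ is in (†), and all elements of odd prime order in $H\cap S$ are tame.** Let $\sigma$ be the set of odd primes dividing $|H\cap S|$. It is nonempty by Lemma 6. By (T), its members are good, and:

> if the order of $x\in S$ lies in $\sigma$, then so does every odd prime dividing $|N_S(\langle x\rangle)|$.

Suppose that $r\notin\sigma$. Let $s$ be the least prime in $\sigma$, and let $e$ be the order of $q$ modulo $s$. If $S$ is untwisted, each element $x$ of order $s$ is conjugate in $S$ to $x^q$. Indeed, the Frobenius map is the $q$th power map on a split maximal torus, and the Lang–Steinberg theorem applies to the connected centralizers of the simply connected group. So $e$ divides both $|N_S(\langle x\rangle)|$ and $s-1$. By minimality, *$e$ is a power of 2 when $S$ is untwisted.*

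*Linear groups.* If $e>1$, then $S$ has a cyclic subgroup of order $(q^e-1)/(q-1)$ modulo scalars, coming from $\mathrm{SL}_e(q)$. Its order is divisible by $s$ and $r$, so $r\in\sigma$. If $e=1$, the diagonal subgroup has order divisible by $s$. Since $S\ne L_3(4)$, it also contains an element of prime order centralizing a root subgroup $\mathrm{SL}_2(q)$. That prime lies in $\sigma$, and hence so does $r$. Both cases are contradictions.

*The groups $E_6(q)$.* Here $e$ divides 8, so $s$ divides $|\Omega_8^-(q)|$. The subgroup $\Omega^-_8(q)\times\Omega_2^-(q)\le\Omega^+_{10}(q)\le S$ gives $r\in\sigma$, a contradiction.

*Orthogonal groups.* The group $S$ contains $\Omega_2^-(q)\times\Omega^{-\varepsilon}_{2m-2}(q)$. It also contains a cyclic group of order $q^{m-1}-\varepsilon$, which is a multiple of $q+1$. Since $r\notin\sigma$, no prime in $\sigma$ divides either order. So no prime in $\sigma$ divides $q^{2i}-1$ for $0<i<m$, and all of them divide $q^m-\varepsilon$. If $m$ is odd, this gives $e=m$, which is not a power of 2.

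So $m$ is even, and $q$ has order $2m$ modulo each prime in $\sigma$. Every element of odd prime order in $H\cap S$ is then irreducible on $V$, with cyclic centralizer of order $q^m+1$. Let $T$ be one such centralizer. By (P4), $T\le H$, and $|H\cap S:T|$ is a power of 2.

By Burnside's theorem, a group with an abelian subgroup of prime-power index is solvable. So $H\cap S$ is solvable, and $O_2(H\cap S)=1$ by irreducibility. Its Fitting subgroup is therefore a nontrivial subgroup of $T$, with centralizer $T$ in $S$. Hence $H$ normalizes $T$, and also the subfield of order $q^2$ in the field $\mathbb F_q[T]\subseteq\mathrm{End}(V)$.

The normalizer $M$ of this subfield is a proper subgroup of $X$. Its only nonabelian composition factor is $\Omega^-_m(q^2)$, which is not $L_2(q')$ for any $q'\in\mathcal F$. By (P5) and (P3), $M=H$. This contradicts the solvability of $H\cap S$.

Thus $r$ is good in every case.

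### 6.4 Involutions of field type

By Lemma 8 and (G1), every element of $D$ has field type. Let $d\in D$. Each of the following cases gives a contradiction, and together they cover all possibilities.

**$S=L_2(q)$.** Here $q=q_0^2\ge16$ and $|D|=q_0(q+1)$. The group $H$ contains an element of order $r$ in $S$, and by (P4) it contains its centralizer in $S$, which is cyclic of order $q+1$. By Dickson's list of subgroups, $|H\cap S|\le2(q+1)$. So $n\ge q(q-1)/2>|D|+1$, contrary to (P1).

**$q\ge8$ and $S\ne L_2(q)$.** A long root subgroup $\mathrm{SL}_2(q)$ contains an element of order $r$, and is centralized by an element of some prime order $s\mid q-1$ in a Cartan subgroup. Two applications of (T) show that $s$ is good. But $C_S(d)$ contains $\mathrm{SL}_2(q_0)$ or ${}^2B_2(q)$, and hence a dihedral group of order $2s$. Now $(*)$ contradicts (G1).

**$q=2$.** Then $S=F_4(2)$ and $r=3$. As $C_S(d)={}^2F_4(2)$ contains $S_3$, $(*)$ contradicts (G1).

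**$q=4$ and $S\ne G_2(4),{}^3D_4(4)$.** Then $r=5$. Since $L_2(4)$ and $L_3(4)$ have been treated, $C_S(d)$ contains $\mathrm{Sp}_4(2)\cong S_6$. Again $(*)$ contradicts (G1).

**$S=G_2(4)$ or ${}^3D_4(4)$.** Here $D$ consists of all involutions in $Sd$, and $5\nmid|C_S(d)|$. As 5 is good, (P4) shows that each element of order 5 in $S$ has exactly one fixed point. A long root subgroup $\mathrm{SL}_2(2)\le C_S(d)$ centralizes a subgroup $\mathrm{SL}_2(4)$ or $\mathrm{SL}_2(64)$, and hence an element of order 5. So it has a fixed point. If $z$ is one of its involutions, then $dz\in D$ inverts its elements of order 3, contrary to (P1).

This proves Proposition 7, and with it Theorems 2 and 1. ∎
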